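\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\db}{\bar\partial}
\newcommand{\F}{\mathcal F}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\proofname}{\upshape\bfseries Proof}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Special metrics on non-integrable\\[1mm] twistor spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
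\end{center}

\begin{abstract}
Let $M$ be an arbitrary compact oriented Riemannian manifold of dimension
$2n\geq 4$. Its twistor space is an almost complex manifold. We prove that
if it carries a Hermitian form with $\partial\db\omega=0$ or
$(dd^c\omega)^{2,2}=0$, then it is integrable and K\"ahler, and $M$ is
conformally equivalent to $S^{2n}$ or $\overline{\C P}{}^2$. This removes
the assumption of anti-selfduality from a theorem of Verbitsky. We also
prove that a compact Riemannian 4-manifold whose twistor space is tamed by
a symplectic form is homeomorphic to $S^4$ or to a connected sum of at most
three copies of $\overline{\C P}{}^2$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Pluriclosed metrics on almost complex manifolds}

Every oriented Riemannian manifold $M$ of dimension $2n\geq4$ has a twistor
space $\Tw(M)$, which comes with a natural almost complex structure $I$.
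This structure is rarely integrable. One needs $M$ to be anti-selfdual when
$n=2$, and conformally flat when $n\geq 3$ (\cite{AHS,OR}).

Hitchin \cite{Hi} proved that only two compact anti-selfdual 4-manifolds
have a K\"ahler twistor space: $S^4$ and $\overline{\C P}{}^2$, with their
standard conformal structures. Verbitsky \cite[Theorem 1.1]{V} reached the
same conclusion for twistor spaces with a {\bf pluriclosed} Hermitian form,
that is, one with $dd^c\omega=0$.

Verbitsky's theorem has since been extended within complex geometry. Chiose
\cite{Ch} showed that pluriclosed manifolds of Fujiki class $\mathcal C$
are K\"ahler, and Pipitone Federico \cite{PF} treated twistor spaces of
hypercomplex manifolds. Recently Chen and Zheng \cite{CZ1} and Conti and
Marigliano \cite{CM} proved the Fino--Vezzoni conjecture: a compact complex
manifold with both a balanced and a pluriclosed metric is K\"ahler. Twistor
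spaces of anti-selfdual manifolds are balanced, so this contains
Verbitsky's theorem.

All these results require integrability, and none of them applies to the
twistor space of a general Riemannian metric. Our aim is to remove this
requirement.

On an almost complex manifold one has $d=\mu+\partial+\db+\bar\mu$, where
the summands have bidegrees $(2,-1)$, $(1,0)$, $(0,1)$, $(-1,2)$. The
structure is integrable if and only if $\bar\mu=0$. We put
$d^c=I^{-1}dI=i(\db-\partial+\mu-\bar\mu)$, where $i=\sqrt{-1}$. A
{\bf Hermitian form} is any smooth, positive definite, real $(1,1)$-form.
The pluriclosed condition now has two different natural versions in
bidegree $(2,2)$, and we treat both. All manifolds in this paper are
connected.

\begin{theorem}\label{main}
Let $M$ be a compact oriented Riemannian manifold of dimension $2n\geq4$.
Suppose that $\Tw(M)$ has a Hermitian form $\omega$ such that
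\[
 \partial\db\omega=0\qquad\text{or}\qquad (dd^c\omega)^{2,2}=0 .
\]
Then $\Tw(M)$ is a complex manifold admitting a K\"ahler metric, and $M$ is
conformally equivalent to the round $S^{2n}$ or, when $n=2$, possibly to
$\overline{\C P}{}^2$ with the Fubini--Study metric.
\end{theorem}

\begin{proof} Corollary \ref{maincor}. \end{proof}

No condition is imposed on the curvature of $M$, and $\omega$ need not be
related to the metric of $M$ in any way. The theorem applies in particular
when $dd^c\omega=0$, and when $\Tw(M)$ is almost K\"ahler.

\subsection{Taming symplectic forms}

A symplectic form $\Omega$ {\bf tames} $I$ if $\Omega^{1,1}$ is a Hermitian
form; the latter is then called {\bf Hermitian symplectic}. On a complex
manifold such a form is pluriclosed. Streets and Tian asked whether a
compact complex manifold carrying one must be K\"ahler. This was proved for
twistor spaces in \cite{V}, and in general in \cite{CZ2}.

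Without integrability the situation is different. Taming is an open
condition, so every metric which is $C^1$-close to the round metric on
$S^4$ has a tamed twistor space. By Theorem \ref{main}, these twistor
spaces carry no pluriclosed forms unless the metric is conformally round.
Thus taming does not determine the conformal structure. It still restricts
the topology.

\begin{theorem}\label{tamed}
Let $M$ be a compact oriented Riemannian 4-manifold such that $(\Tw(M),I)$
is tamed by some symplectic form. Then $M$ is homeomorphic to the connected
sum $k\overline{\C P}{}^2$ with $0\leq k\leq3$, where $k=0$ stands for
$S^4$.
\end{theorem}

\begin{proof} Corollary \ref{tamedcor}. \end{proof}

The closest earlier work concerns one particular closed form $\rho$ on
$\Tw(M)$, studied by Reznikov \cite{Re} and by Fine and Panov \cite{FP1}.
It tames $I$ when $\langle (W^++\frac s{12})v,v\rangle>|\Ric_0v|$ for all
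unit $v\in\Lambda^+M$ (\cite[Theorem 4.4]{FP1}). For such metrics the
topology can be restricted by the Bochner technique, and we claim no
novelty in that case. The hypothesis of Theorem \ref{tamed} is conformally
invariant and $C^1$-open, so it implies no pointwise curvature inequality.

The values $k=0,1$ occur. We have not been able to exclude $k=2,3$, or to
replace ``homeomorphic'' by ``diffeomorphic''. Already for the form $\rho$,
this would be a case of a conjecture of Fine and Panov (\cite{FP2}); see
Remark \ref{leftover}.

\subsection{Exact forms and the Nijenhuis tensor}

The proof in \cite{V} uses the complex space of rational curves on
$\Tw(M)$, which is unavailable until $I$ is known to be integrable. We
prove integrability by pairing the exact form $d(\db\omega+\bar\mu\omega)$
with a closed form built from the Levi-Civita connection (Proposition
\ref{testform}). Under the assumptions of Theorem \ref{main}, the result is
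a weighted $L^2$-norm of the Nijenhuis tensor, which must therefore vanish
(Theorem \ref{integrable}). After that we follow Verbitsky and Campana.

For Theorem \ref{tamed} we use the obstruction to taming given by positive
exact currents (\cite{Su}, \cite{V}). A closed selfdual form $\alpha$
produces such a current, supported on the set of complex structures
orthogonal to $\alpha$ (Theorem \ref{vanishing}). The construction also
works with coefficients in a flat bundle of Hilbert spaces. This allows us
to control $\pi_1(M)$ by the $L^2$-index theorem.

\section{Twistor spaces of Riemannian manifolds and their differential forms}

\subsection{Twistor spaces: definition and structure equations}

\begin{definition}
Let $M$ be an oriented Riemannian $2n$-manifold, $n\geq2$. Its
{\bf twistor space} $\pi:Z=\Tw(M)\to M$ is the bundle of orthogonal complex
structures on the tangent spaces of $M$ which are compatible with the
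orientation. The fibre $SO(2n)/U(n)$ has complex dimension $r=n(n-1)/2$. We
put $m=n+r$.
\end{definition}

The Levi-Civita connection splits $TZ$ into horizontal and vertical parts.
A form is {\bf horizontal} if its contraction with every vertical vector
vanishes. {\bf Vertical} forms are defined in the same way.

Locally on $Z$, choose horizontal 1-forms $\theta^1,\dots,\theta^n$ which
give, at each point $J\in Z$, a unitary basis of $(1,0)$-forms for $J$.
With summation over repeated indices, the structure equations of the
Levi-Civita connection read
\begin{align}
d\theta^j&=-\phi^j_k\wedge\theta^k-\psi^{jk}\wedge\bar\theta^k,\label{s1}\\
d\psi^{jk}&=-\phi^j_l\wedge\psi^{lk}-\phi^k_l\wedge\psi^{jl}+R^{jk},\label{s2}\\
d\phi^j_k&=-\phi^j_l\wedge\phi^l_k+\psi^{jl}\wedge\bar\psi^{kl}+R^j_k.\label{s3}
\end{align}
Here $\phi$ is skew-Hermitian, $\psi$ is skew-symmetric, and the curvature
forms $R^{jk}$, $R^j_k$ are horizontal. The forms $\psi^{jk}$, $j<k$, and
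their conjugates are a basis of the vertical 1-forms. We also write them as
$\psi^a$, where $a$ runs over the $r$ pairs $j<k$.

\begin{definition}
The almost complex structure $I$ on $Z$ is the one for which
$\theta^j,\psi^a$ span the $(1,0)$-forms. We denote by $\nu^a=\nu^{jk}$ the
$(0,2)$-part of $R^{jk}$.
\end{definition}

For $n=2$ this is the Atiyah--Hitchin--Singer structure on the sphere
bundle of $\Lambda^+M$. The next result is classical.

\begin{theorem}[\cite{AHS,OR}]\label{classical}
The structure $I$ depends only on the conformal class of $M$. It is
integrable if and only if all $\nu^a$ vanish. For $n=2$ this means
$W^+=0$, and for $n\geq3$ it means that $M$ is conformally flat. \qed
\end{theorem}

We shall use three globally defined real 2-forms on $Z$:
\begin{equation}\label{forms}
\eta=i\theta^j\wedge\bar\theta^j,\qquad
\kappa=i\psi^a\wedge\bar\psi^a,\qquad
\rho=i\,d\phi^j_j=2\kappa+iR^j_j .
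\end{equation}
The sum $\eta+\kappa$ is Hermitian, and $\eta^n/n!$ is the pullback of the
volume form of $M$. The form $\rho$ is closed; it is the Reznikov form
mentioned in the introduction.

\subsection{The horizontal filtration}

\begin{definition}
Let $\F^p$ be the ideal in the algebra of complex forms on $Z$ generated by
the horizontal $p$-forms. It is compatible with the decomposition into
types. One has $\F^p\wedge\F^q\subset\F^{p+q}$ and $\F^{2n+1}=0$.
\end{definition}

The equation $d^2=0$ is equivalent to the following relations and their
conjugates:
\begin{equation}\label{rel}
\begin{gathered}
\bar\mu^2=0,\qquad \bar\mu\db+\db\bar\mu=0,\qquad
\db^2+\bar\mu\partial+\partial\bar\mu=0,\\
\partial\db+\db\partial+\mu\bar\mu+\bar\mu\mu=0 .
\end{gathered}
\end{equation}

\begin{claim}\label{filt}
On a twistor space the following statements hold.
\begin{description}
\item[(i)] The derivation $\bar\mu$ annihilates functions, $\theta^j$,
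$\bar\theta^j$ and $\bar\psi^a$, and $\bar\mu\psi^a=\nu^a$.
\item[(ii)] The operators $\partial,\db$ preserve $\F^p$. The operators
$\mu,\bar\mu$ map $\F^p$ to $\F^{p+2}$ and annihilate horizontal forms.
\item[(iii)] One has $\mu\bar\mu=-\bar\mu\mu$ and
$\partial\db=-\db\partial$.
\item[(iv)] One has
$d(\db+\bar\mu)=\partial\db-\bar\mu\mu+\mu\db-\bar\mu\partial$.
\end{description}
\end{claim}

\begin{proof}
Statement (i) is obtained by taking $(0,2)$-parts in \eqref{s1} and
\eqref{s2}. Statement (ii) follows from (i) and from $d\theta^j\in\F^1$. By
(i), the derivation $\mu\bar\mu+\bar\mu\mu$ vanishes on functions and on
1-forms, hence on all forms. Together with \eqref{rel}, this gives (iii)
and (iv).
\end{proof}

\begin{remark}
For a real $(1,1)$-form $\omega$ on $Z$, the same relations give
\begin{equation}\label{ddc}
(dd^c\omega)^{2,2}=2i(\partial\db\omega+\bar\mu\mu\omega),\qquad
(dd^c\omega)^{1,3}=2i\db^2\omega .
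\end{equation}
Write $\omega\equiv i\omega_{a\bar b}\,\psi^a\wedge\bar\psi^b$ modulo
$\F^1$. By Claim \ref{filt} (i) and (ii),
\begin{equation}\label{mumu}
\bar\mu\omega\equiv i\omega_{a\bar b}\,\nu^a\wedge\bar\psi^b \pmod{\F^3},
\qquad
i\bar\mu\mu\omega=\omega_{a\bar b}\,\nu^a\wedge\bar\nu^b .
\end{equation}
In particular, $\bar\mu\mu\omega$ is horizontal.
\end{remark}

The following lemma is used to handle the torsion of a Hermitian form along
the fibres.

\begin{lemma}\label{cartan}
Let $n\geq3$, and let $\zeta$ be a form of type $(p,1)$ on $Z$, $p\geq1$,
such that $\db^2\zeta\in\F^3$. Then $\bar\mu\zeta\in\F^3$.
\end{lemma}

\begin{proof}
{\bf Step 1:} By Claim \ref{filt} (i),
\[
 \bar\mu\zeta\equiv\chi^{kl}\wedge\bar\theta^k\wedge\bar\theta^l\pmod{\F^3},
\]
where $\chi^{kl}=-\chi^{lk}$ are vertical forms of type $(p-1,1)$. By
\eqref{rel},
$\partial\bar\mu\zeta\equiv-\bar\mu\partial\zeta$ modulo $\F^3$. Every term
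of $\bar\mu\partial\zeta$ contains two factors $\bar\theta$. On the other
hand, \eqref{s1} shows that $\partial\bar\theta^k$ equals
$-\bar\psi^{kj}\wedge\theta^j$ up to terms containing some $\bar\theta$.
Hence, modulo $\F^3$, the part of $\partial\bar\mu\zeta$ with only one
factor $\bar\theta$ is
$\pm2\chi^{kl}\wedge\bar\psi^{kj}\wedge\theta^j\wedge\bar\theta^l$. This
part must vanish, so
\[
 \sum_k\chi^{kl}\wedge\bar\psi^{kj}=0\qquad\text{for all }j,l.
\]

{\bf Step 2:} Expand $\chi^{kl}$ in the monomials of degree $p-1$ in the
$\psi^a$. The coefficients of a fixed monomial are vertical $(0,1)$-forms
$x^{kl}=-x^{lk}$ with $\sum_{k\neq j}x^{kl}\wedge\bar\psi^{kj}=0$ for all
$j,l$. Let $U_j$ be the span of the $n-1$ independent forms
$\bar\psi^{kj}$, $k\neq j$. By Cartan's lemma, $x^{kl}\in U_j$ whenever
$j\neq k$. By skew-symmetry, the same holds whenever $j\neq l$. So for
$k\neq l$ the form $x^{kl}$ lies in every $U_j$. Since
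$U_1\cap U_2\cap U_3=0$, all $x^{kl}$ vanish.
\end{proof}

\subsection{A closed form of degree $2m-4$}

Computations of $\partial\db\eta$ for various integrable twistor spaces can
be found in \cite{KV,DLM}. We need only its leading term, which does not
involve the curvature.

\begin{proposition}\label{testform}
There exist a closed real $(2m-4)$-form $\Phi$ on $Z$ and a constant $c>0$
such that
\begin{description}
\item[(i)] the components of $\Phi$ of type other than $(m-2,m-2)$ belong
to $\F^{2n-2}$;
\item[(ii)] $\Phi\equiv c\,\kappa^r\wedge\eta^{n-2}\pmod{\F^{2n-3}}$.
\end{description}
\end{proposition}

\begin{proof}
For $n=2$ take $\Phi=\rho$ and use \eqref{forms}. From now on let $n\geq3$
and $p=n-2$.

{\bf Step 1:} Equation \eqref{s1} gives
\[
 \db\eta=i\psi^{jk}\wedge\bar\theta^j\wedge\bar\theta^k,\qquad
 \partial\eta=-i\bar\psi^{jk}\wedge\theta^j\wedge\theta^k .
\]
Therefore $\mu$, $\bar\mu$, $\mu\db$ and $\bar\mu\partial$ annihilate all
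powers of $\eta$. By Claim \ref{filt} (iii) and (iv),
\[
 \Theta:=i\partial\db(\eta^p)=i\,d\db(\eta^p)
\]
is a real exact form of type $(n-1,n-1)$. It belongs to $\F^{2n-4}$. Put
$\Phi=\rho^{r-1}\wedge\Theta$. Since $\rho-2\kappa$ is horizontal,
\[
 \Phi\equiv(2\kappa)^{r-1}\wedge\Theta\pmod{\F^{2n-2}}.
\]
The right-hand side has type $(m-2,m-2)$, which proves (i).

{\bf Step 2:} Differentiating once more by \eqref{s1} and \eqref{s2}, we
find
\begin{align*}
i\partial\db\eta&\equiv
 2\,(i\psi^{jk}\wedge\bar\psi^{jl})\wedge(i\theta^l\wedge\bar\theta^k)
 \pmod{\F^4},\\
i\partial\eta\wedge\db\eta&=
 -(i\psi^{ls}\wedge\bar\psi^{jk})\wedge
 \theta^j\wedge\theta^k\wedge\bar\theta^l\wedge\bar\theta^s .
\end{align*}
Since
$i\psi^a\wedge\bar\psi^b\wedge\kappa^{r-1}=\delta_{ab}\,\kappa^r/r$, it
follows that
\begin{align*}
\kappa^{r-1}\wedge i\partial\db\eta&\equiv
 \tfrac{2(n-1)}r\,\kappa^r\wedge\eta\pmod{\F^4},\\
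\kappa^{r-1}\wedge i\partial\eta\wedge\db\eta&=
 -\tfrac2r\,\kappa^r\wedge\eta^2 .
\end{align*}
Now $\Theta=p\,\eta^{p-1}\wedge i\partial\db\eta+
p(p-1)\,\eta^{p-2}\wedge i\partial\eta\wedge\db\eta$, where the second term
is absent for $p=1$. Therefore
\[
 \kappa^{r-1}\wedge\Theta\equiv\frac{2p(n-p)}r\,\kappa^r\wedge\eta^p
 \pmod{\F^{2n-3}} .
\]
This proves (ii), with $c=2^{r+1}(n-2)/r$.
\end{proof}

\section{Pluriclosed metrics on twistor spaces}

\subsection{Pluriclosed metrics and integrability}

By \eqref{ddc}, the two equations of Theorem \ref{main} are the cases $t=0$
and $t=1$ of the equation
\begin{equation}\label{teq}
 \partial\db\omega+t\,\bar\mu\mu\omega=0,\qquad t\in\R .
\end{equation}

\begin{theorem}\label{integrable}
Let $M$ be a compact oriented Riemannian $2n$-manifold, $n\geq2$. If
$Z=\Tw(M)$ has a Hermitian form satisfying \eqref{teq} for some $t\neq-1$,
then $I$ is integrable.
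\end{theorem}

\begin{proof}
{\bf Step 1:} We show that $\bar\mu\partial\omega\in\F^3$. If $n=2$, there
are no vertical 3-forms. Then $\partial\omega\in\F^1$, and we apply Claim
\ref{filt} (ii). If $n\geq3$, note that $\partial\db\omega$ is horizontal,
by \eqref{teq} and \eqref{mumu}. Hence
\[
 \db^2(\partial\omega)=-\db(\partial\db\omega)\in\F^4,
\]
and we apply Lemma \ref{cartan} to $\zeta=\partial\omega$. By conjugation,
$\mu\db\omega\in\F^3$ as well.

{\bf Step 2:} By Claim \ref{filt} (iv) and \eqref{teq},
\[
 d(\db\omega+\bar\mu\omega)=
 -(1+t)\,\bar\mu\mu\omega+\mu\db\omega-\bar\mu\partial\omega .
\]
Multiply this by the form $\Phi$ of Proposition \ref{testform}. The last
two terms have types $(3,1)$ and $(1,3)$, so they pair only with components
of $\Phi$ which lie in $\F^{2n-2}$. By Step 1 these products belong to
$\F^{2n+1}=0$. The first term is a horizontal 4-form, so its product with
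$\F^{2n-3}$ vanishes. Stokes' theorem and \eqref{mumu} now give
\[
 0=(1+t)\int_Z i\bar\mu\mu\omega\wedge\Phi
 =(1+t)\,c\int_Z\omega_{a\bar b}\,\nu^a\wedge\bar\nu^b
 \wedge\eta^{n-2}\wedge\kappa^r .
\]

{\bf Step 3:} For a horizontal $(0,2)$-form $\nu$, the product
$\nu\wedge\bar\nu\wedge\eta^{n-2}$ equals $|\nu|^2\eta^n$ up to a positive
constant. The matrix $(\omega_{a\bar b})$ is positive definite. Thus the
last integrand is non-negative, and it vanishes only where all $\nu^a$ do.
Hence $\nu^a=0$ everywhere, and Theorem \ref{classical} applies.
\end{proof}

\subsection{Rational curves and conformally flat manifolds}

It remains to consider integrable twistor spaces. For $n\geq3$ the answer
follows from the maximum principle of \cite[Section 2.3]{V} and from
Campana's work \cite{Ca}. We give a direct proof based on their arguments.
The standard facts about cycle spaces which we use can be found in
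\cite{BM}.

\begin{claim}\label{curve}
Suppose that $Z=\Tw(M)$ is integrable, and let $F$ be a fibre of $\pi$.
Then there is a holomorphic map $f:\C P^1\to F$, birational onto its image,
such that $f^*TZ$ is ample.
\end{claim}

\begin{proof}
Let $F=\pi^{-1}(x)$. The map $J\mapsto\Lambda^{1,0}_J$ identifies $F$ with
a component of the Grassmannian of maximal isotropic subspaces in
$T^*_xM\otimes\C$. By \eqref{s1} and \eqref{s2}, the conormal bundle $N^*$
of $F$ is the tautological subbundle, and $TF=\Lambda^2N$.

The manifold $F$ contains a dense cell $\C^r$. The intersection of all the
subspaces $\Lambda^{1,0}_J$ is $SO(2n)$-invariant, hence zero. So we can
choose finitely many points of the cell whose subspaces have zero
intersection, and a polynomial curve through these points. Let $f$ be the
normalization of the closure of this curve in $F$. Then $f^*N^*$ is a
subbundle of a trivial bundle and has no non-zero sections. It is therefore
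a sum of negative line bundles. Hence $f^*N$ and $f^*TF$ are ample, and so
is their extension $f^*TZ$.
\end{proof}

\begin{proposition}\label{sphere}
Let $M$ be a compact oriented conformally flat $2n$-manifold whose twistor
space has a pluriclosed Hermitian form $\omega$. Then $M$ is conformally
equivalent to the round sphere.
\end{proposition}

\begin{proof}
{\bf Step 1:} Let $\tilde M$ be the universal cover of $M$, and lift
$\omega$ to $\tilde Z=\Tw(\tilde M)$. Take $f:\C P^1\to\tilde Z$ as in
Claim \ref{curve}, and put $z=f(0)$. Since
$H^1(\C P^1,f^*T\tilde Z\otimes\mathcal O(-2))=0$, the small deformations
of $f$ sending $0$ to $z$ form a complex manifold, and their images cover
an open subset of $\tilde Z$.

Consider the Barlet space of compact 1-cycles through $z$, and let $X$ be
an irreducible component containing these deformations. The reduced
irreducible cycles form a non-empty Zariski open subset of $X$. Hence all
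members of $X$ have connected support.

{\bf Step 2:} The function $\Vol(C)=\int_C\omega$ is continuous on $X$. We
claim that it is proper. The metric of $\tilde Z$ is lifted from a compact
manifold, so Lelong's lower bound for the area of a curve in a small ball
holds uniformly. Thus connected cycles through $z$ of bounded volume stay
in a fixed compact set, and Bishop's compactness theorem applies.

Integration over the cycles commutes with $dd^c$, so $\Vol$ is
pluriharmonic on a resolution of $X$. Being positive and proper, it attains
a minimum, and is therefore constant. Hence $X$ is compact.

{\bf Step 3:} By Remmert's theorem, the union of the cycles in $X$ is a
compact analytic subset of $\tilde Z$. It has interior points, so it equals
$\tilde Z$. Thus $\tilde M$ is compact, simply connected and conformally
flat. By Kuiper's theorem \cite{Ku} it is conformal to $S^{2n}$. Every
orientation-preserving diffeomorphism of $S^{2n}$ has a fixed point, so
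$M=\tilde M$.
\end{proof}

\begin{corollary}\label{maincor}
Let $M$ be a compact oriented Riemannian $2n$-manifold, $n\geq 2$, whose
twistor space has a Hermitian form satisfying \eqref{teq} with $t\neq-1$.
Then $\Tw(M)$ is integrable and K\"ahler, and $M$ is conformally equivalent
to $S^{2n}$ or $\overline{\C P}{}^2$.
\end{corollary}

\begin{proof}
By Theorem \ref{integrable}, $I$ is integrable, and \eqref{teq} becomes
$dd^c\omega=0$. If $n=2$, then $M$ is anti-selfdual. Its twistor space is
K\"ahler by \cite[Theorem 1.1]{V}, and Hitchin's theorem \cite{Hi}
identifies $M$. If $n\geq3$, then $M$ is conformally flat, and Proposition
\ref{sphere} applies. The twistor space of $S^{2n}$ is the K\"ahler
manifold $SO(2n+2)/U(n+1)$.
\end{proof}

\subsection{An aside: the case $t=-1$ and non-compact manifolds}

\begin{remark}
The value $t=-1$ has to be excluded. Indeed, $\rho^{2,0}$ and $\rho^{0,2}$
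are horizontal, so $\mu$ and $\bar\mu$ annihilate them. The components of
$d\rho=0$ of types $(1,2)$ and $(0,3)$ then give
\[
 (\db+\bar\mu)\rho^{1,1}=-d\rho^{0,2}.
\]
By Claim \ref{filt} (iv), the form $\rho^{1,1}$ satisfies \eqref{teq} with
$t=-1$, for any metric on $M$. On the unit sphere $\rho=2\kappa+\eta$.
Hence $\rho^{1,1}$ is Hermitian for all metrics $C^2$-close to the round
one.
\end{remark}

When the whole form $dd^c\omega$ vanishes, integrability can be proved
without compactness.

\begin{proposition}
Let $M$ be any oriented Riemannian $2n$-manifold, $n\geq2$. If $\Tw(M)$ has
a Hermitian form with $dd^c\omega=0$, then $I$ is integrable.
\end{proposition}

\begin{proof}
By \eqref{ddc}, $\db^2\omega=\partial^2\omega=0$. By \eqref{mumu}, it
suffices to show that $\bar\mu\omega\in\F^3$. For $n\geq3$ this is Lemma
\ref{cartan} with $\zeta=\omega$. For $n=2$ we have $\db\omega\in\F^1$,
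hence $\db\mu\omega=-\mu\db\omega\in\F^3$. This says that the section
$\mu\omega$ of $\Lambda^{3,0}Z$ is holomorphic along the fibres of $\pi$.
The bundle $\Lambda^{3,0}Z$ has degree $-4$ on each fibre, so
$\mu\omega=0$, and $\bar\mu\omega=0$ by conjugation.
\end{proof}

\section{Hermitian symplectic metrics on twistor spaces of 4-manifolds}

In this section $M$ is a compact oriented Riemannian 4-manifold, and
$\Omega$ is a symplectic form on $Z=\Tw(M)$ which tames $I$.

The first obstruction comes from the symplectic volume. For $\Omega=\rho$
it appears in \cite[Section 2]{FP1}, and the general case reduces to the
same computation.

\begin{claim}\label{volume}
The Euler characteristic and the signature of $M$ satisfy
$2\chi+3\tau>0$.
\end{claim}

\begin{proof}
The involution $\sigma:J\mapsto-J$ of $Z$ reverses $I$. Therefore
$\Omega'=\Omega-\sigma^*\Omega$ also tames $I$. Let $e$ be the Euler class
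of the vertical tangent bundle $V$. By the Leray--Hirsch theorem,
$H^2(Z,\R)=\pi^*H^2(M,\R)\oplus\R e$, and $\sigma$ acts on these summands
by $+1$ and $-1$. Thus $[\Omega']=\lambda e$, and integration over a fibre
shows that $\lambda>0$.

A taming form induces the same orientation as $I$, so $\int_Ze^3>0$. Since
$\pi^*\Lambda^+M\cong V\oplus\R$, we have $e^2=\pi^*p_1(\Lambda^+M)$.
Therefore $\int_Ze^3=2\int_Mp_1(\Lambda^+M)=2(2\chi+3\tau)$.
\end{proof}

The next theorem takes the place of the Bochner formula.

\begin{theorem}\label{vanishing}
Let $E$ be a bundle of real Hilbert spaces over $M$, of finite or infinite
rank, with a flat orthogonal connection. Then every smooth closed selfdual
2-form $\alpha$ on $M$ with values in $E$ vanishes.
\end{theorem}

\begin{proof}
{\bf Step 1:} At a point $J\in Z$, the complexified space of selfdual forms
is spanned by $\eta$, $\theta^1\wedge\theta^2$ and
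$\bar\theta^1\wedge\bar\theta^2$. Hence
\[
 \pi^*\alpha=h\eta+\beta+\bar\beta,
\]
where $h$ is a section of $\pi^*E$ and $\beta$ is a horizontal $(2,0)$-form
with values in $\pi^*E\otimes\C$. All three summands are annihilated by
$\mu$ and $\bar\mu$. The components of $d\pi^*\alpha=0$ of types $(3,0)$
and $(2,1)$ are therefore $\partial\beta=0$ and
$\db\beta=-\partial(h\eta)$. It follows that
\[
 d(i\beta-i\bar\beta)=d^c(h\eta)=d^ch\wedge\eta+h\,d^c\eta .
\]
In particular, $d^c(h\eta)$ is closed.

{\bf Step 2:} For $\epsilon>0$ put $f=(|h|^2+\epsilon^2)^{1/2}$ and
$u=h/f$. The real 3-form $\Gamma_\epsilon=\langle u,d^c(h\eta)\rangle$
satisfies
\begin{equation}\label{dGamma}
 d\Gamma_\epsilon=T_\epsilon\wedge\eta+\langle du,h\rangle\wedge d^c\eta,
 \qquad T_\epsilon:=\langle du\wedge d^ch\rangle .
\end{equation}
Here $du=Q(dh)$, where $Q=f^{-1}(\operatorname{Id}-u\otimes u)$ is
symmetric and positive, because $|u|<1$. Consequently
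$T_\epsilon=2i\langle Q\,\partial h\wedge\db h\rangle$ is a semipositive
real $(1,1)$-form; the scalar product is extended bilinearly. Moreover,
\[
 \langle du,h\rangle=\epsilon^2f^{-3}\langle h,dh\rangle .
\]
This 1-form is bounded in norm by $|dh|$, and it tends to zero at every
point as $\epsilon\to0$.

{\bf Step 3:} Choose $\delta>0$ such that $\Omega^{1,1}\geq\delta\eta$. A
product of three semipositive $(1,1)$-forms is non-negative. Using
\eqref{dGamma} and $\int_Zd\Gamma_\epsilon\wedge\Omega=0$, we obtain
\[
 0\leq\delta\int_ZT_\epsilon\wedge\eta^2
 \leq\int_ZT_\epsilon\wedge\eta\wedge\Omega
 =-\int_Z\langle du,h\rangle\wedge d^c\eta\wedge\Omega .
\]
By dominated convergence the right-hand side tends to zero. Hence
\begin{equation}\label{limit}
 \lim_{\epsilon\to0}\int_ZT_\epsilon\wedge\eta^2=0 .
\end{equation}

{\bf Step 4:} Identify the fibre $F_x=\pi^{-1}(x)$ with the unit sphere in
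$\Lambda^+_xM$, and let $dA$ be its area form. The function $h|_{F_x}$ is
the restriction of a linear map $\Lambda^+_xM\to E_x$, which equals
$\alpha_x$ up to a non-zero constant factor. Therefore $dd^ch=-2h\,dA$ on
$F_x$, and
\[
 \int_{F_x}T_\epsilon=-\int_{F_x}\langle u,dd^ch\rangle
 =2\int_{F_x}\frac{|h|^2}f\,dA .
\]
As $\epsilon$ decreases to $0$, this increases to $2\int_{F_x}|h|\,dA$.
Since $\eta^2$ is twice the pullback of the volume form of $M$, equation
\eqref{limit} implies $h=0$. Hence $\alpha=0$.
\end{proof}

\begin{corollary}\label{tamedcor}
The manifold $M$ is simply connected, $b^+(M)=0$ and $b^-(M)\leq3$.
Consequently $M$ is homeomorphic to $k\overline{\C P}{}^2$ with
$0\leq k\leq3$.
\end{corollary}

\begin{proof}
{\bf Step 1:} Theorem \ref{vanishing} with $E=\R$ gives $b^+=0$. By Claim
\ref{volume},
\[
 0<2\chi+3\tau=4-4b_1-b^- .
\]
Hence $b_1=0$ and $b^-\leq3$. The elliptic operator
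\[
 D:\Lambda^0M\oplus\Lambda^+M\to\Lambda^1M,\qquad D(v,\alpha)=dv+d^*\alpha,
\]
therefore has index $1-b_1+b^+=1$.

{\bf Step 2:} Let $G=\pi_1(M)$, let $\tilde M$ be the universal cover, and
let $\tilde D$ be the lift of $D$. Since $\tilde M$ is complete, an element
$(v,\alpha)$ of the $L^2$-kernel of $\tilde D$ has $dv=0$ and
$d^*\alpha=0$. Thus $v$ is constant, and the selfdual form $\alpha$ is
closed.

The family of translates $(g^*\alpha)_{g\in G}$ is a closed selfdual form
on $M$ with values in the flat bundle $\tilde M\times_G\ell^2(G)$. It is
smooth. Indeed, for any small ball $B\subset\tilde M$ and any $s$, interior
elliptic estimates bound $\sum_g\|g^*\alpha\|^2_{C^s(B)}$ by a multiple of
$\|\alpha\|^2_{L^2(\tilde M)}$. By Theorem \ref{vanishing}, $\alpha=0$.

So the $L^2$-kernel of $\tilde D$ consists of the square integrable
constants. Its von Neumann dimension is $1/|G|$, which is understood as $0$
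when $G$ is infinite. Atiyah's $L^2$-index theorem \cite{At} states that
\[
 \operatorname{ind}D=
 \dim_G\ker_{L^2}\tilde D-\dim_G\ker_{L^2}\tilde D^* .
\]
Therefore $1\leq1/|G|$, and $G$ is trivial.

{\bf Step 3:} The intersection form of $M$ is unimodular, negative definite
and of rank $k\leq3$, so it is diagonal. By Freedman's theorem \cite{Fr},
closed simply connected smooth 4-manifolds with isomorphic intersection
forms are homeomorphic.
\end{proof}

\begin{remark}\label{leftover}
For anti-selfdual metrics, the values $k=2,3$ are excluded by \cite{V}. If
one of them occurred for some other metric, then $(Z,\Omega')$ would be a
symplectic 6-manifold with $c_1=2e$ a positive multiple of $[\Omega']$,
with $b_2=k+1\geq3$, and with $c_1^3=16(4-k)\leq32$. The only Fano
threefold of even index with $b_2\geq3$ is $(\C P^1)^3$, and it has
$c_1^3=48$ (\cite{IP}). Such a metric would therefore give a symplectic
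Fano 6-manifold whose invariants are those of no Fano threefold.
\end{remark}

\end{document}
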